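\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\eps}{\epsilon}

\title[The regularity threshold for robust transitivity]{The regularity threshold for robust transitivity on surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC Classification: 37E30; 37C20; 37C40}

\begin{document}

\begin{abstract}
Arroyo and Pujals showed that most surfaces with boundary carry $C^2$-robustly transitive diffeomorphisms, and that none carries a $C^1$-robustly transitive one. We locate the transition at $C^{1,1}$. For every modulus of continuity $\omega$ weaker than Lipschitz, a surface with boundary has no $C^{1,\omega}$-robustly transitive diffeomorphism with infinitely many periodic points, and in genus zero it has none at all. In contrast, every $C^{1,1}$-small perturbation of a blow-up of a pseudo-Anosov map is conjugate to it in the interior, and has a physical measure whose basin has full area.
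\end{abstract}
\maketitle

\section{Introduction}

A diffeomorphism is \emph{robustly transitive}, for a given topology, when all the diffeomorphisms near it have a dense orbit. On closed surfaces, Ma\~n\'e \cite{Ma} proved that for the $C^1$-topology this forces the map to be Anosov. In the presence of a boundary the answer depends on the topology.

In this paper a \emph{surface with boundary} is a compact, connected, orientable surface $S$ with $\partial S\neq\emptyset$; its genus is denoted by $\gamma$. Arroyo and Pujals \cite{AP} proved that $S$ carries a $C^2$-robustly transitive diffeomorphism if it is not the disc, the annulus or the pair of pants, and that it never carries a $C^1$-robustly transitive one. Related examples are MacKay's $C^3$-stable mixing flows with no-slip boundary \cite{Mac}, and the endomorphism of Iglesias and Portela \cite{IP}, which is robustly transitive in class $C^2$ but not in class $C^1$. We know of no earlier result for surfaces with boundary in the topologies between $C^1$ and $C^2$.

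A \emph{modulus} is a continuous, increasing, concave function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. The quotient $\omega(t)/t$ is non-increasing. Either it is bounded, and we call $\omega$ \emph{Lipschitz}, or it tends to infinity as $t\to0$. Let $\diff^{1,\omega}(S)$ be the space of $C^1$-diffeomorphisms for which
\[
\|f\|_{C^1}+\sup_{z\neq z'}\frac{\|Df(z)-Df(z')\|}{\omega(|z-z'|)}
\]
is finite in charts, with the topology given by this norm. The modulus $t^{r-1}$ gives the class $C^r$, for $1<r<2$, and a Lipschitz modulus gives the class $C^{1,1}$. Our main result is the following.

\begin{teo}\label{main}
Let $S$ be a surface with boundary other than the disc, the annulus and the pair of pants, and let $\omega$ be any modulus. Then $\diff^{1,\omega}(S)$ contains a robustly transitive diffeomorphism with infinitely many periodic points if and only if $\omega$ is Lipschitz. When $\gamma=0$, the same holds without the condition on periodic points.
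\end{teo}

Thus the regularity in \cite{AP} cannot be lowered to any $r<2$, nor even to a log-Lipschitz derivative. The negative half holds on all surfaces with boundary, in a quantitative form. It assumes no hyperbolicity, and it applies also to maps which are not $C^{1,\omega}$-limits of smooth ones.

\begin{teo}\label{below}
Let $S$ be any surface with boundary and let $\omega$ be a modulus which is not Lipschitz. If $f\in\diff^{1,\omega}(S)$ is robustly transitive, then $\gamma\geq1$, and $f$ has finitely many periodic orbits, at most $4\gamma$ of them in $\inte S$.
\end{teo}

A $C^r$ surface diffeomorphism with $r>1$ and positive entropy has infinitely many periodic points \cite{Ka}. Hence, for $1<r<2$, no diffeomorphism of a surface with boundary with positive entropy is $C^r$-robustly transitive.

\subsection{Perturbations of blown-up pseudo-Anosov maps}
Let $f_0$ be a pseudo-Anosov map of a closed orientable surface $S_0$, with dilatation $\lambda>1$ (see \cite{FLP}). We allow $1$-prong singularities, and also linear Anosov maps of the torus. Let $B$ be a finite non-empty set of fixed points containing all the singularities. On $S_0\sm B$ there is a flat metric $du^2+dv^2$ in whose charts $Df_0=\operatorname{diag}(\pm\lambda,\pm\lambda^{-1})$. At a point of $B$ with $p$ prongs the metric has a cone point: it equals $y^2dx^2+dy^2$ in polar coordinates $x\in\RR/p\pi\ZZ$, $y>0$.

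\begin{defi}[\cite{AP}]
Replace each point of $B$ by the circle $\{y=0\}$. The $C^\infty$-diffeomorphism $f$ induced by $f_0$ on the resulting surface $S$ is a \emph{blow-up} of $f_0$.
\end{defi}

These are the examples of \cite{AP}. That paper leaves open whether they are structurally stable, and whether they have a unique physical measure. The next two theorems answer the first question in the interior of $S$, and the second one for all nearby maps.

\begin{teo}\label{conj}
Let $f$ be a blow-up of a pseudo-Anosov map. If $g\in\diff^{1,1}(S)$ is close enough to $f$, then $f$ and $g$ are topologically conjugate on $\inte S$. In particular, $g$ is topologically mixing and its periodic points are dense.
\end{teo}

\begin{teo}\label{phys}
Every $g\in\diff^{1,1}(S)$ close enough to such an $f$ has an ergodic hyperbolic SRB measure $\mu$, with full support and $\mu(\partial S)=0$, such that $\frac1n\sum_{j=0}^{n-1}\delta_{g^j(z)}\to\mu$ for Lebesgue almost every $z\in S$.
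\end{teo}

There are pseudo-Anosov maps with one singularity in each genus $\gamma\geq2$ \cite{MS}, with none on the torus, and with four on the sphere (quotients of linear Anosov maps by $-\mathrm{Id}$). After passing to an iterate, $B$ can be enlarged by any number of periodic points. So, as observed in \cite{AP}, every surface in Theorem \ref{main} carries a blow-up. Theorem \ref{main} is therefore a consequence of Theorems \ref{below} and \ref{conj}.

\subsection{What remains open}
For the disc, the annulus and the pair of pants, Theorem \ref{below} settles every regularity below $C^{1,1}$, but we do not decide the classes $C^{1,1}$ and $C^k$, $k\geq 2$. In positive genus, we do not exclude robustly transitive maps with finitely many periodic points. Their existence below $C^{1,1}$ would disprove the $C^{1,\omega}$-closing lemma. Indeed, by Theorem \ref{below} and Lemma \ref{star} below, on some open set of transitive maps the interior periodic orbits would be the continuations of a fixed finite set of saddles.

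\subsection{About the proofs}
Both halves come from one comparison. At distance $y$ from the boundary, the stable and unstable directions of a blow-up make an angle of order $y$, while a $C^{1,\omega}$-perturbation can turn a direction by an amount of order $\omega(y)$. The idea of using this small angle to create a sink or a source is due to \cite{AP}, in the $C^1$-topology.

Theorem \ref{below} requires two more ingredients. First, for a map which is only $C^{1,\omega}$ the angle may itself be of order $\omega(y)$, and we must find places where it is smaller. Second, the $C^1$-connecting lemma is no longer available to bring the invariant manifolds of a horseshoe to the boundary. We replace it with topological arguments from the area-preserving theory, due to Mather \cite{M1}, Oliveira \cite{O}, Koropecki, Le Calvez and Nassiri \cite{KLN}, and Le Calvez and Sambarino \cite{LS}. Since our maps preserve no area, we prove the versions we need. This is done in Section \ref{negative}.

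In Section \ref{positive} we note that a $C^{1,1}$-small perturbation of a blow-up is $C^1$-small for the flat metric. Theorem \ref{conj} then follows from Handel's global shadowing \cite{H}; a different conditional stability theorem, for smooth models of pseudo-Anosov maps on closed surfaces, is due to Gerber \cite{G}. For Theorem \ref{phys} we use the entropy method of \cite{CCE,CYZ}.

\section{Robust transitivity below $C^{1,1}$}\label{negative}

Throughout this section $\UU\subset\diff^{1,\omega}(S)$ is a non-empty open set of transitive maps. If $g\in\UU$, then for each iterate of $g$ the points which are recurrent in both time directions are dense. We use $C$ for constants whose value may change.

\subsection{Periodic points and tangencies}

\begin{lem}\label{star}
If $g\in\UU$, all the periodic points of $g$ are hyperbolic saddles, and no periodic orbit in $\inte S$ has a homoclinic tangency.
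\end{lem}

\begin{proof}
At a periodic point which is not a hyperbolic saddle, the eigenvalues have moduli both $\leq1$ or both $\geq1$. Composing with a local homothety close to the identity gives a sink or a source, which is incompatible with transitivity. This works also at a boundary point.

Suppose that $W^s(O)$ and $W^u(O)$ have a common tangent line $\ell$ at $z$, where $O$ is an interior periodic orbit. Let $V$ be a closed coordinate disc around $z$ containing no other point of the closure of its orbit, and let $\alpha$ be an arc through $z$ transverse to $\ell$. By the inclination lemma, large forward and backward iterates of $\alpha$ cross near $O$. This gives points $a_n$ and $b_n=g^{m_n}(a_n)$ of $\alpha$, both tending to $z$, with the intermediate iterates outside $V$. Moreover, $A_n=Dg^{m_n}(a_n)$ and $A_n^{-1}$ both send the unit tangent of $\alpha$ to vectors whose length tends to infinity and whose direction tends to $\ell$. Along a subsequence, therefore, $A_n/\|A_n\|$ converges to a matrix $N$ whose kernel and image are both $\ell$.

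If $R_t$ is the rotation by $t$, then $\operatorname{tr}(R_tN)=\pm\sin t$. Hence there are $t_n\to0$ with $\operatorname{tr}(R_{t_n}A_n)=0$. Take diffeomorphisms $\varphi_n\to\mathrm{Id}$ in $C^\infty$, supported in $V$, with $\varphi_n(b_n)=a_n$ and $D\varphi_n(b_n)=R_{t_n}$. Then $a_n$ is a periodic point of $\varphi_n\circ g$ with trace zero, so its eigenvalues have equal moduli. This contradicts the first part.
\end{proof}

A \emph{branch} of a saddle $p$ is a component of $W^s(p)\sm\{p\}$ or of $W^u(p)\sm\{p\}$. A \emph{connection} is a branch which is both stable and unstable.

By Lemma \ref{star}, a component of $\partial S$ contains finitely many periodic points. If it contains some, they are alternately repelling and attracting along $\partial S$. Call $(P,Q)$ a \emph{boundary arc} if $P$ and $Q$ are consecutive periodic points, with $P$ repelling and $Q$ attracting along $\partial S$. Then $P$ has one branch in $\inte S$, which is stable, and $Q$ has one, which is unstable.

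\subsection{Local model around a boundary arc}
The next proposition is the only place where the hypothesis on $\omega$ is used.

\begin{prop}\label{passage}
Assume that $\omega$ is not Lipschitz. Then no $g\in\UU$ has an interior periodic orbit $O$ and a boundary arc $(P,Q)$ such that $W^u(O)$ has a transverse intersection with $W^s(P)$, and $W^s(O)$ has a transverse intersection with $W^u(Q)$.
\end{prop}

\begin{proof}
Suppose that $g$ has them; we shall create a homoclinic tangency for $O$. Let $G$ be an iterate of $g$ fixing $P$, $Q$, the points of $O$ and all their branches. In collar coordinates $(x,y)$, with $\partial S=\{y=0\}$, write $G=(G_1,G_2)$. Since $G_2(x,0)=0$, we have
\begin{equation}\label{form}
G_2(x,y)=y\,e(x,y),\qquad |\partial_xG_2(x,y)|\leq C\omega(y),
\end{equation}
where $e$ is continuous and positive, and $e=\partial_yG_2$ on the boundary. At $P$ we have $e<1<\partial_xG_1$. The same holds for $G^{-1}$ at $Q$.

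\smallskip
\emph{Step 1: homoclinic points near the boundary.}
By the inclination lemma, there is a short, almost horizontal arc $\alpha^u\subset W^u(O)$ crossing $W^s_{\rm loc}(P)$ at an interior point $\zeta$ close to $P$. Likewise, there is an arc $\alpha^s\subset W^s(O)$ crossing $W^u_{\rm loc}(Q)$ at a point $\zeta'$ close to $Q$.

If $a\in\alpha^u$ is close to $\zeta$, on the appropriate side, its $G$-orbit follows $W^s_{\rm loc}(P)$, then $(P,Q)$, and then $W^u_{\rm loc}(Q)$, until it lands on or beyond $\alpha^s$. The time this takes tends to infinity as $a\to\zeta$, and it is locally constant at $a$ unless the orbit lands on $\alpha^s$. So there are $a_i\to\zeta$ whose orbits land on $\alpha^s$. After passing to a subsequence, we can choose points $z_i=(x_i,y_i)=G^{n_i}(a_i)$ on these orbit segments which converge to a point $z_\infty=(x_\infty,0)$ of the open arc $(P,Q)$.

By the inclination lemma, the corresponding iterates of $\alpha^u$ and $\alpha^s$ contain the graphs of positive $C^1$ functions $u_i$ and $s_i$, defined on a fixed interval around $x_\infty$. These functions tend to $0$ in $C^1$, and $u_i(x_i)=s_i(x_i)=y_i$.

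\smallskip
\emph{Step 2: slopes.}
A curve with slope $\sigma$ at $(x,y)$ is mapped by $G$ to one with slope
\[
\sigma'=\frac{\partial_xG_2+\sigma\,\partial_yG_2}{\partial_xG_1+\sigma\,\partial_yG_1}
\]
at height $y'=ey$. Near $P$ small slopes remain small, the denominator exceeds a constant larger than $1$, and $\partial_yG_2/e$ is close to $1$. By concavity, $\omega(ey)\geq\min(1,e)\,\omega(y)$. Thus \eqref{form} gives $\theta<1$ such that, near $P$,
\[
\frac{|\sigma'|}{\omega(y')}\leq C+\theta\,\frac{|\sigma|}{\omega(y)}.
\]
The ratio $|\sigma|/\omega(y)$ is bounded on $\alpha^u$, and only a bounded number of the $n_i$ iterates take place away from $P$. So this ratio is bounded, independently of $i$, on the graph of $u_i$ and on its first $n_i$ preimages.

Write $G^{-k}(x,u_i(x))=(x^{(k)},y^{(k)})$, for $0\leq k\leq n_i$. Near $P$, the map $G^{-1}$ contracts these curves horizontally and increases heights. Hence $|dx^{(k)}/dx|\leq C\theta^k$, after increasing $\theta<1$ if necessary, and $y^{(k)}\geq u_i(x)/C$. As $\omega(t)/t$ is non-increasing, we get
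\begin{equation}\label{logder}
\left|\frac{d}{dx}\log y^{(k)}\right|\leq C\theta^k\,\frac{\omega(y^{(k)})}{y^{(k)}}\leq C\theta^k\,\frac{\omega(u_i(x))}{u_i(x)},
\end{equation}
with constants independent of $i$ and $k$.

\smallskip
\emph{Step 3: a point where the graphs are almost tangent.}
Put
\[
\ell_i=y_i/\omega(y_i),\qquad I_i=[x_i-\ell_i,x_i+\ell_i].
\]
Since $\omega$ is not Lipschitz, $\ell_i\to0$. We claim that the oscillation of $\log u_i$ on $I_i$ tends to $0$.

Let $I_i'$ be the largest subinterval of $I_i$ containing $x_i$ on which $y_i/2\leq u_i\leq2y_i$. For fixed $k$ and large $i$,
\[
\log u_i(x)=\log y^{(k)}+\sum_{j=1}^k\log e\big(G^{-j}(x,u_i(x))\big).
\]
By \eqref{logder}, the first term oscillates by at most $C\theta^k$ on $I_i'$. The sum is a fixed continuous function evaluated on a set which shrinks to $z_\infty$, so its oscillation tends to $0$. Since $k$ is arbitrary, the oscillation of $\log u_i$ on $I_i'$ tends to $0$. In particular $I_i'=I_i$ for large $i$, and the claim follows.

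The same argument with $G^{-1}$ applies to $s_i$. So $w_i=\log(s_i/u_i)$ tends to $0$ uniformly on $I_i$. By the mean value theorem there is $\bar x_i\in I_i$ with $w_i'(\bar x_i)=o(1/\ell_i)$. Let $t_i=w_i(\bar x_i)$, so that $t_i\to0$. The graphs of $\exp(t_i)u_i$ and $s_i$ meet at $\bar z_i=(\bar x_i,\bar y_i)$, where $\bar y_i=s_i(\bar x_i)$ and $\bar y_i/y_i\to1$. Their slopes there differ by
\begin{equation}\label{small}
k_i=s_i'(\bar x_i)-\exp(t_i)u_i'(\bar x_i)=\bar y_i\,w_i'(\bar x_i)=o(\omega(y_i)).
\end{equation}

\smallskip
\emph{Step 4: the perturbation.}
Consider the negative $g$-iterates of the graph of $u_i|_{I_i}$ and the positive $g$-iterates of the graph of $s_i|_{I_i}$. As $i\to\infty$, they accumulate only on $O$, on the orbits of $P,Q,\zeta,\zeta'$, and on the points $g^j(z_\infty)$ with $j\neq0$. These form a compact set not containing $z_\infty$. So, for large $i$, all those iterates avoid a fixed neighborhood $V$ of $z_\infty$.

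Take smooth diffeomorphisms $\psi_i\to\mathrm{Id}$ in $C^\infty$, supported in $V$, which equal $(x,\exp(t_i)y)$ on a fixed neighborhood of $z_\infty$. Let $\beta$ be a smooth function supported in the unit disc and equal to $1$ near $0$. With $\rho_i=\bar y_i/2$, set
\[
\chi_i(x,y)=\Big(x,\;y+k_i\,(x-\bar x_i)\,\beta\Big(\frac{(x,y)-\bar z_i}{\rho_i}\Big)\Big).
\]
This map is supported in $V\cap\inte S$. It satisfies $\|\chi_i-\mathrm{Id}\|_{C^1}\leq C|k_i|$ and
\[
\|D\chi_i(z)-D\chi_i(z')\|\leq C|k_i|\min\Big(1,\frac{|z-z'|}{\rho_i}\Big)\leq\frac{C|k_i|}{\omega(\rho_i)}\,\omega(|z-z'|).
\]
By \eqref{small}, the maps $g_i=\chi_i\circ\psi_i\circ g$ converge to $g$ in $\diff^{1,\omega}(S)$.

By the choice of $V$, the graph of $s_i|_{I_i}$ lies in the stable manifold of $O$ for $g_i$, and the image under $\chi_i\circ\psi_i$ of the graph of $u_i|_{I_i}$ lies in its unstable manifold. These two curves are tangent at $\bar z_i$, contradicting Lemma \ref{star}.
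\end{proof}

\subsection{Closures of branches}
To produce the intersections forbidden by Proposition \ref{passage} we use the following statement, whose proof involves no perturbation.

\begin{prop}\label{dense}
Suppose that $g\in\UU$ has no connection in $\inte S$. Let $L\subset\inte S$ be a branch of a periodic point $p\in S$. Then $\overline L$ is a neighborhood of $p$ in $S$. In particular, the union of the iterates of $L$ is dense in $S$.
\end{prop}

We first observe that $\inte S\sm\overline L$ has finitely many components. The union $Z$ of the finitely many iterates of the frontier of $\overline L$ is closed, invariant and nowhere dense. By recurrence and transitivity, the components of $\inte S\sm Z$ form a single finite cycle. Each component of $\inte S\sm\overline L$ contains one of them.

It therefore suffices to fix a component $U$ of $\inte S\sm\overline L$ and to prove that $p\notin\overline U$. Let $\hat S$ be the closed surface obtained by attaching a disc to each boundary circle, extend $g$ to a homeomorphism of $\hat S$, and put $Y=\hat S\sm U$. The domain $U$ is a complementary component of a finite union of non-degenerate continua. We use the following facts from the theory of prime ends of such domains (see \cite{M2}).

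The domain $U$ is the union of a compact connected subsurface, which we call the \emph{core}, and of finitely many disjoint open annuli, the \emph{collars}, one for each end. Adding a circle of prime ends to each collar gives a compact surface. A homeomorphism of $\hat S$ preserving $U$ induces a homeomorphism of this surface. A \emph{cut} is an open arc $c$ in a collar whose closure is an arc with two distinct endpoints in $Y$. It lands at two distinct prime ends, and it separates from the core a disc $D(c)\subset U$. Each prime end has a basis of neighborhoods whose traces on $U$ are discs $D(c_n)$, where the cuts $c_n$ converge to a point of $Y$.

Let $G$ be an orientation preserving iterate of $g$ fixing $p$, its branches, $U$ and each end of $U$. We record three elementary properties of cuts.
\begin{enumerate}
\item[(a)] The discs of disjoint cuts are disjoint or nested. If $\operatorname{diam}c_n\to0$, then $D(c_n)$ leaves every compact subset of $U$. For each $k$, if $c$ is small enough, then $G^kc$ is a cut and $D(G^kc)=G^kD(c)$.
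\item[(b)] Let $E$ be a finite union of disjoint compact arcs which miss the core and have their endpoints in $Y$. If we remove from $U$ the sets $c\cup D(c)$, for all the components $c$ of $E\cap U$, what remains is connected.
\item[(c)] If $D$ is either component of $U\sm c$, there is no $k\in\ZZ$ with $G^k(c\cup D)\subset D$.
\end{enumerate}
For (a), note that a small cut misses any given compact connected subset of $U$ containing the core. For (b), the cuts in question form a locally finite family in $U$, so a path can be rerouted around the finitely many maximal discs that it meets. For (c), the non-empty open set $D\sm G^k(c\cup D)$ would be wandering for $G^k$.

Let $z$ be a saddle in the frontier of $U$, fixed by $G$ together with its branches.

\begin{lem}\label{branch}
Each branch of $z$ is contained in $U$ or in $Y$.
\end{lem}

\begin{proof}
Otherwise a component $c$ of its intersection with $U$ is an arc disjoint from all its other iterates. Replacing $c$ by an iterate close to $z$, we may assume that it is a cut. Let $D$ and $D'$ be its two sides. For $k\neq0$, one of the sides of $c$ is disjoint from one of the sides of $G^kc$. By (c), either $G^kD\cap D=\emptyset$ or $G^kD'\cap D'=\emptyset$.

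By recurrence there are $k,l>0$ with $G^kD\cap D\neq\emptyset$ and $G^lD'\cap D'\neq\emptyset$. Then $G^kD'\cap D'=\emptyset$ and $G^lD\cap D=\emptyset$. So $G^l(c\cup D)\subset D'\subset G^kD$, contradicting (c).
\end{proof}

By the Hartman--Grobman theorem, there are continuous coordinates at $z$ in which $G(u,v)=(2u,v/2)$; they fill a half-disc if $z\in\partial S$. Call an open quadrant \emph{free} if all its points close to $z$ belong to $U$. In a quadrant which is not free, the orbits of points of $Y$ accumulate on points of both adjacent branches. By Lemma \ref{branch}, these two branches lie in $Y$.

A \emph{fan} is a maximal connected union of free quadrants and of local branches contained in $U$. Since $z$ is not isolated in $Y$, a fan has two edges, which are local branches contained in $Y$ (possibly the same one). Near $z$, the set $U$ is the disjoint union of the fans and of its intersections with the quadrants that are not free. A fan, completed by its two edges and by $z$, is a half-disc neighborhood of a prime end. We call this prime end the \emph{corner} of the fan; it is fixed by $G$.

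Now fix a collar $A$, with circle of prime ends $T$. The next lemma follows Mather's analysis of fixed prime ends \cite{M1}.

\begin{lem}\label{rational}
If the rotation number of $G$ on $T$ is rational, then $\overline A\cap\overline L=\emptyset$.
\end{lem}

\begin{proof}
Passing to an iterate, assume that $G$ has fixed points on $T$. Let $\xi$ be one of them, defined by cuts $c_n\to z$. If $c$ is a small cut and $D(c)$ contains some $D(c_n)$, then
\begin{equation}\label{meets}
G(c)\cap c\neq\emptyset.
\end{equation}
Indeed, $D(c)$ meets $GD(c)$ because $\xi$ is fixed, so (a) and (c) apply. In particular $G(z)=z$. Replacing $G$ by $G^2$ does not change the fixed points on $T$, so we may assume that $G$ fixes the branches of all such points $z$.

Suppose that infinitely many $c_n$ lie in a quadrant which is not free, say $\{u,v>0\}$. Take a point $w=(u_0,v_0)\in Y$ in this quadrant, close to $z$. Let $E$ be the union of the top and right sides of the rectangle $[0,2u_0]\times[0,v_0]$. The other two sides lie in $Y$, the core lies outside the rectangle, and some $c_n$ lies inside. By (b), some component $c$ of $E\cap U$ has $D(c)\supset D(c_n)$. But $E\cap G(E)=\{G(w)\}\subset Y$, contradicting \eqref{meets}.

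So infinitely many $c_n$ lie in a fan, and $\xi$ is its corner. On each side of $\xi$, the map $G$ acts on $T$ as it does on an edge of the fan. Hence the fixed points of $T$ are isolated. An interval between consecutive fixed points is swept out by the iterates of a short segment at either end, and one end repels while the other attracts. So the interval corresponds both to an unstable and to a stable branch, that is, to a connection. By hypothesis this connection lies in $\partial S$.

Thus each of these fans has both edges in $\partial S$, and fills the interior of a neighborhood of its vertex in $S$. By invariance, $T$ corresponds to a component of $\partial S$ having a neighborhood $W$ with $W\cap\inte S\subset U$, and $\overline A\sm U$ is this component. Since $L\subset\inte S\sm U$, the lemma follows.
\end{proof}

The irrational case is an adaptation of the proof of the arc lemma of \cite{KLN}.

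\begin{lem}\label{irrational}
If the rotation number of $G$ on $T$ is irrational, then $p\notin\overline A$.
\end{lem}

\begin{proof}
The orbits in $T$ are cyclically ordered like those of an irrational rotation. So we can fix $N>4\gamma+2$ such that, among the points $\xi,G\xi,\dots,G^N\xi$ of any orbit, no pair $G^k\xi$, $G^{k+1}\xi$ is adjacent in $T$.

Suppose that $p\in\overline A$. As $T$ has no fixed point, no fan at $p$ belongs to $A$. So $A$ accumulates on $p$ inside a quadrant which is not free, say $\{u,v>0\}$. Take $(u_0,v_0)\in Y$ in this quadrant, very close to $p$ in terms of $N$. The connected set $A$ meets the right side or the top side of $[0,u_0]\times[0,v_0]$. Exchanging $G$ with $G^{-1}$ if necessary, assume that it meets the right side $V_0$. The sets $V_k=G^kV_0$, for $|k|\leq N$, are small disjoint vertical segments with endpoints in $Y$. Let $\mathcal C$ be the set of components of $V_0\cap A$. The components of $V_k\cap A$ are the cuts $G^kc$, with $c\in\mathcal C$.

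We claim that there is $c\in\mathcal C$ which is not contained in $G^kD(c')$ for any $c'\in\mathcal C$ and $|k|\leq N$. If not, we obtain cuts $c_j\in\mathcal C$ and integers $n_j$, with $n_0=0$ and $|n_{j+1}-n_j|\leq N$, such that
\[
G^{n_j}\big(c_j\cup D(c_j)\big)\subset G^{n_{j+1}}D(c_{j+1})\qquad\text{for all }j\geq0.
\]
By (c) the $c_j$ are distinct, so their diameters tend to $0$. By (a), the sets $G^{-n_j}D(c_0)\subset D(c_j)$ leave every compact subset of $U$. Thus $|n_j|\to\infty$. Since the steps of $(n_j)$ are bounded, the forward or the backward orbit of every point of $D(c_0)$ leaves every compact subset of $U$. This contradicts the density of recurrent points, and proves the claim.

For this $c$, the discs $G^kD(c)$, $0\leq k\leq N$, are disjoint, and they are maximal among the discs cut off by $V_0\cup\dots\cup V_N$. Let $K$ be the tree formed by $V_0,\dots,V_N$ and the segment of the axis $\{v=0\}$ joining them; this segment lies in $Y$. Let $\Sigma$ be the circle where $A$ meets the core. By (b), there are disjoint arcs $\alpha_0,\dots,\alpha_N$, running in $A$ outside all those discs, such that $\alpha_k$ joins $\Sigma$ to $G^kc$ and meets $K$ only at its endpoint.

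The arcs $\alpha_k$ reach the segments $V_k$ all from the left or all from the right. So their cyclic order around $K$ is $0,1,\dots,N$, up to orientation. Their cyclic order on $\Sigma$ is that of the points $G^k\xi$, where $\xi$ is an interior point of the interval of $T$ cut off by $c$.

Cut $\hat S$ along $\Sigma$, and collapse each of the two resulting circles, and also $K$, to a point. The arcs form a graph with $2$ vertices and $N+1$ edges, in a closed orientable surface of genus at most $\gamma$. Let $F$ be the number of its boundary walks. A walk of length $2$ consists of two edges adjacent at both vertices. By the choice of $N$ there is at most one such walk, formed by $\alpha_0$ and $\alpha_N$. The others have length at least $4$, so $2(N+1)\geq2+4(F-1)$. Euler's formula gives
\[
2-2\gamma\leq 2-(N+1)+F\leq2-N/2,
\]
which contradicts $N>4\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dense}]
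By Lemmas \ref{rational} and \ref{irrational}, the point $p\in\overline L$ is not in the closure of any collar. So $p\notin\overline U$, as required. The last assertion follows from transitivity.
\end{proof}

\subsection{Homoclinic points and the proof of Theorem \ref{below}}
Let $\mathcal G$ be the set of $g\in\UU$ with no connection in $\inte S$. It is dense in $\UU$ by the usual Kupka--Smale argument. That argument applies here because $\diff^{1,\omega}(S)$ is a Baire space, compact pieces of invariant manifolds vary continuously, and an interior connection is broken by composing with a $C^\infty$-small diffeomorphism.

We also use that an interior intersection of a stable branch with an unstable one can be made transverse, by a small local rotation around the intersection point. It then persists on an open subset of $\UU$.

The next lemma is a variant of the criterion of \cite{LS} for homoclinic intersections.

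\begin{lem}\label{count}
Let $g\in\mathcal G$ have distinct interior periodic orbits $O_1,\dots,O_m$, with $m>2\gamma$. Then an unstable branch of some $O_i$ meets a stable branch of some $O_j$.
\end{lem}

\begin{proof}
Let $z\in\inte S$ have a dense orbit. By Proposition \ref{dense}, for each $i$ there is $p_i\in O_i$ such that $z$ lies in the closure of each of the four branches of $p_i$. Let $G$ be a positive iterate of $g$ fixing all these branches. Take a small closed disc $D$ around $z$ such that $D$ and $G(D)$ are disjoint and contain no $p_i$.

Follow each branch from $p_i$ to its first point in $D\cup G(D)$. For an unstable branch this point is in $D$, since otherwise its preimage would come earlier. Similarly, for a stable branch it is in $G(D)$.

If the lemma fails, these $4m$ arcs are disjoint except at the points $p_i$. Collapsing $D$ and $G(D)$ gives a connected bipartite graph in $\hat S$ with $m+2$ vertices and $4m$ edges. Consecutive edges at $p_i$ go to different vertices, so every boundary walk has length at least $4$, and there are at most $2m$ of them. Thus $2-2\gamma\leq(m+2)-4m+2m$, that is, $m\leq2\gamma$, a contradiction.
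\end{proof}

\begin{proof}[Proof of Theorem \ref{below}]
Let $\UU$ be an open neighborhood of $f$ consisting of transitive maps. We have seen that $f$ has finitely many periodic points in $\partial S$. Suppose that $f$ has more than $4\gamma$ interior periodic orbits, or that $\gamma=0$. We shall replace $\UU$ several times by a smaller non-empty open set.

An irrational rotation number of a circle diffeomorphism can be made rational by composing with an arbitrarily small rotation. Since all periodic points are hyperbolic, we may assume that every map in $\UU$ has periodic points on each component of $\partial S$.

If $\gamma=0$, such a map also has an interior periodic point. Indeed, let $b$ be the number of boundary components, and let $G$ be an orientation preserving iterate fixing all the periodic points in $\partial S$. It acts trivially on the homology of $\partial S$, hence on that of $S$. So its double, on the double of $S$, has Lefschetz number $2\chi(S)=4-2b$. But $\partial S$ contains at least $2b$ fixed points, each of index $-1$ in the double, so there must be others.

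In both cases we may therefore assume that the maps in $\UU$ have $4\gamma+1$ interior periodic orbits. Take $g\in\mathcal G$, and call one of these orbits \emph{reached} if one of its stable branches meets an unstable branch of one of them. By Lemma \ref{count}, at most $2\gamma$ orbits are not reached. Applying the lemma again to the reached ones, we find orbits $O',O'',O$, not necessarily distinct, such that branches of $W^u(O')$ and $W^s(O'')$ meet, and so do branches of $W^u(O'')$ and $W^s(O)$. Shrinking $\UU$, we make both intersections transverse. By the inclination lemma, each map in $\UU$ then has, near $O''$, a small rectangle $R$ disjoint from $O$, with two sides in $W^u(O')$ and two in $W^s(O)$.

If $O'=O$, the corners of $R$ are homoclinic points of $O$. Otherwise take again $g\in\mathcal G$. By Proposition \ref{dense}, an unstable branch of $O$ enters $R$. It cannot meet $W^u(O')$, so it meets $W^s(O)$. In either case, after shrinking $\UU$, the orbit $O$ has a transverse homoclinic point. Hence each map in $\UU$ has a rectangle $R'\subset\inte S$ with boundary in $W^u(O)\cup W^s(O)$.

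Take $g\in\mathcal G$ once more, and a boundary arc $(P,Q)$. By Proposition \ref{dense}, some iterate of $W^u(Q)$ enters $R'$. It starts on $\partial S$ and cannot meet $W^u(O)$, so $W^u(Q)$ meets $W^s(O)$. In the same way, $W^s(P)$ meets $W^u(O)$. A last perturbation makes both intersections transverse, contradicting Proposition \ref{passage}.
\end{proof}

\section{$C^{1,1}$-robust properties of blow-ups}\label{positive}

Let $f$ be the blow-up of $f_0:S_0\to S_0$ at $B$. We identify $\inte S$ with $S_0\sm B$, and denote the flat distance by $d$. A diffeomorphism of $S$ close to $f$, or to the identity, induces a homeomorphism of $S_0$ fixing $B$ pointwise; we denote it by the same letter.

\subsection{Estimates in the flat metric}

\begin{lem}\label{flat}
Given $\eps>0$, if $g$ is $C^{1,1}$-close enough to $f$, then $\varphi=g\circ f^{-1}$ satisfies, for every $z\in S_0\sm B$,
\[
d(\varphi(z),z)\leq\eps\,d(z,B)\qquad\text{and}\qquad\|D\varphi(z)-\mathrm{Id}\|\leq\eps,
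\]
where the derivative is taken in a flat chart around $z$.
\end{lem}

\begin{proof}
Away from $\partial S$ this follows from $C^1$-closeness. Near $\partial S$, write $\varphi(x,y)=(x+a,y+b)$, where the functions $a$ and $b$ have $C^{1,1}$-norm at most $\delta$. Both $b$ and $\partial_xb$ vanish on $\{y=0\}$. So $|b|\leq\delta y$ and $|\partial_xb|\leq\delta y$, and in particular $d(\varphi(z),z)\leq C\delta y$. In the orthonormal frames $(y^{-1}\partial_x,\partial_y)$ at $z$ and at $\varphi(z)$,
\[
D\varphi=\begin{pmatrix}(1+\partial_xa)(1+b/y)&(y+b)\,\partial_ya\\ \partial_xb/y&1+\partial_yb\end{pmatrix}=\mathrm{Id}+O(\delta).
\]
In a flat chart the two frames differ by a rotation of angle $a=O(\delta)$.
\end{proof}

From now on $\eps$ is small and $g$ is as in Lemma \ref{flat}. In flat charts we have, uniformly on $S_0\sm B$,
\begin{equation}\label{diag}
Dg=\operatorname{diag}(\pm\lambda,\pm\lambda^{-1})+O(\eps).
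\end{equation}

To remove the $1$-prongs we pass to a cover. The free group $\pi_1(S_0\sm B)$ is residually finite. So it has a characteristic subgroup of finite index modulo which each loop around a point of $B$ has order at least $3$. This subgroup defines a finite branched cover $S_1\to S_0$ in which all the points over $B$ have at least $3$ prongs. The genus of $S_1$ is at least $2$, and $f_0$ lifts to a pseudo-Anosov map of $S_1$.

Let $M\cong\RR^2$ be the universal cover of $S_1$, and let $\Gamma$ be the deck group of the regular branched cover $M\to S_0$. Choose a lift $\tilde f$ of $f_0$ to $M$; it normalizes $\Gamma$. By Lemma \ref{flat}, $\varphi$ is homotopic to the identity in $S_0\sm B$ along short segments. So it has a lift $\tilde\varphi$ which is close to the identity and commutes with $\Gamma$. Put $\tilde g=\tilde\varphi\circ\tilde f$.

For $a,b\in M$, let $d_u(a,b)$ and $d_s(a,b)$ be the infima of $\int|du|$ and $\int|dv|$ over the paths from $a$ to $b$. In $M$, a path quasi-transverse to one of the two foliations minimizes its transverse measure, and a flat geodesic minimizes both (see \cite{FLP}). So $\Delta=\max(d_u,d_s)$ satisfies $d/2\leq\Delta\leq d$.

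\begin{lem}\label{expansive}
There is $\theta<1$ such that, for all $a,b\in M$ and $n\geq0$,
\[
d(a,b)\leq2\theta^n\max_{|j|\leq n}d(\tilde g^ja,\tilde g^jb).
\]
The same holds for $\tilde f$.
\end{lem}

\begin{proof}
The geodesic from $a$ to $b$ contains finitely many cone points. Applying \eqref{diag} along it gives
\[
d_s(\tilde ga,\tilde gb)\leq\lambda^{-1}d_s(a,b)+C\eps\,d(a,b)\leq\theta\,\Delta(a,b),
\]
with $\theta=\lambda^{-1}+2C\eps<1$. In the same way, $d_u(\tilde g^{-1}a,\tilde g^{-1}b)\leq\theta\,\Delta(a,b)$. So the numbers $\Delta_j=\Delta(\tilde g^ja,\tilde g^jb)$ satisfy $\Delta_j\leq\theta\max(\Delta_{j-1},\Delta_{j+1})$. Iterating this inequality proves the lemma.
\end{proof}

\subsection{Conjugacy and transitivity}
We use Handel's global shadowing theorem \cite{H}, in the following form. Consider a pseudo-Anosov map of a closed surface and a homeomorphism homotopic to it, with equivariantly homotopic lifts $\tilde f$ and $\tilde g$ to the universal cover. Then there is $K$ such that for every $a$ there is $b$ with $d(\tilde f^na,\tilde g^nb)\leq K$ for all $n\in\ZZ$.

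\begin{proof}[Proof of Theorem \ref{conj}]
Apply Handel's theorem on $S_1$. By Lemma \ref{expansive} for $\tilde g$, the point $b=h(a)$ is unique. Uniqueness implies that $h\circ\tilde f=\tilde g\circ h$, that $h$ commutes with $\Gamma$, and that $h$ fixes the points over $B$.

Given $n$, if $a'$ is close enough to $a$, then the $\tilde g$-orbits of $h(a)$ and $h(a')$ stay within $2K+1$ of each other for $|j|\leq n$. So $h$ is continuous, by Lemma \ref{expansive}. It is injective by the same lemma for $\tilde f$, and it is proper because $d(h(a),a)\leq K$. By invariance of domain, $h$ is a homeomorphism of $M$.

Therefore $h$ descends to a homeomorphism of $S_0$ which fixes $B$ and conjugates $f_0$ to $g$. Finally, $f_0$ is topologically mixing with dense periodic points, and $\inte S$ is open and dense in $S$.
\end{proof}

\subsection{The physical measure}
An ergodic hyperbolic measure is \emph{SRB} if its conditional measures on unstable manifolds are absolutely continuous. We use the following facts about ergodic measures $\nu$, with exponents $\lambda^-<0<\lambda^+$, of a $C^{1+\alpha}$-diffeomorphism of a closed surface. They apply to $g$ after extending it to a closed surface containing $S$.
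\begin{enumerate}
\item[(i)] One has $h_\nu\leq\lambda^+$ (Ruelle's inequality). If equality holds, then $\nu$ is SRB and its unstable densities are positive (\cite{LY}; see \cite{Br} for the class $C^{1+\alpha}$).
\item[(ii)] The measure $\nu$ is \emph{related} to some hyperbolic periodic orbit $O$: for $\nu$-almost every $z$, there are transverse intersections of $W^s(z)$ with $W^u(O)$ and of $W^u(z)$ with $W^s(O)$. Two ergodic SRB measures related to homoclinically related orbits coincide \cite{Ka,HHTU}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{phys}]
The blow-up of $S_1$ is a finite cover of $S$, and the conclusion descends from it. So we may assume that $S_0=S_1$. Then $g$ is expansive on $S_0$, by Lemma \ref{expansive}.

By \eqref{diag}, the cone-fields $K^u=\{2|dv|\leq|du|\}$ and $K^s=\{2|du|\leq|dv|\}$ are strictly invariant under $Dg$ and $Dg^{-1}$, respectively. They define a continuous splitting $E^u\oplus E^s$ on $S_0\sm B$, which is uniformly hyperbolic for the flat metric. The function $J=\log\|Dg|_{E^u}\|$ is bounded, and $J\geq c$ for some $c>0$. For vectors $w\in K^u$ at $z$,
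\begin{equation}\label{growth}
|Dg^nw|\geq C^{-1}e^{J_n(z)}|w|,
\end{equation}
where a subscript $n$ on a function denotes its Birkhoff sum. Setting $J=c$ on $B$ makes $J$ lower semicontinuous on $S_0$.

Write $m(z,n)=\frac1n\sum_{j<n}\delta_{g^jz}$, as a measure on $S_0$. We claim that for almost every $z$, all the limit points $\nu$ of $m(z,n)$ satisfy
\begin{equation}\label{entropy}
h_\nu\geq\int J\,d\nu.
\end{equation}
Let $\nu$ be an invariant measure violating \eqref{entropy}. Choose a continuous function $\psi<J$ and numbers $a,b$ with $h_\nu<a<b<\int\psi\,d\nu$. By expansiveness, entropy is upper semicontinuous. So $\nu$ has a closed convex neighborhood $\VV$, in the space of probability measures, in which all measures give $\psi$ an integral at least $b$ and all invariant measures have entropy at most $a$. Choose $\delta>0$ so small that $J(z')\geq\psi(z)$ whenever $d(z,z')\leq\delta$, and that Bowen balls of radius $\delta$ lift to $M$.

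If $I\subset M$ is a horizontal segment without cone points, then $\tilde g^n(I)$ is tangent to $K^u$. It is thus transverse to the vertical foliation, and it minimizes $\int|du|$ between any two of its points. So its intersection with a ball of radius $\delta$ has length at most $C\delta$. By \eqref{growth} and Fubini's theorem,
\[
\operatorname{area}\{z':d(g^jz',g^jz)\leq\delta\text{ for }0\leq j\leq n\}\leq Ce^{-\psi_n(z)}.
\]

Let $Z_n=\{z:m(z,n)\in\VV\}$. By Misiurewicz's proof of the variational principle (see \cite[\S8.2]{W}), the upper growth rate of a sequence of $(n,\delta)$-separated sets is at most the entropy of some limit of their averaged empirical measures. For subsets of $Z_n$ these limits lie in $\VV$. Hence $Z_n$ is covered by at most $e^{n(a+o(1))}$ Bowen balls centered in $Z_n$, and
\[
\operatorname{area}(Z_n)\leq e^{-n(b-a-o(1))}.
\]
By the Borel--Cantelli lemma, almost every $z$ belongs to only finitely many $Z_n$. The interiors of countably many sets $\VV$ cover all the invariant measures violating \eqref{entropy}, so the claim follows.

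An ergodic measure carried by $B$ has $h_\nu=0<\int J\,d\nu$. Any other ergodic measure is carried by $\inte S$. By recurrence to compact subsets of $\inte S$, its exponents for a smooth metric on $S$ equal those for the flat metric. So it is hyperbolic with $\lambda^+=\int J\,d\nu$, and $h_\nu\leq\int J\,d\nu$ by (i). Consequently, if a measure satisfies \eqref{entropy}, then almost all its ergodic components are SRB measures carried by $\inte S$. In particular such an SRB measure $\mu$ exists.

A periodic orbit related to such a measure lies in $\inte S$, because both of its invariant manifolds meet $\inte S$. By Theorem \ref{conj}, the stable manifold of any interior periodic orbit meets the unstable manifold of any other. These intersections are transverse, since the manifolds are tangent to $E^s$ and $E^u$. By (ii), $\mu$ is the only ergodic SRB measure carried by $\inte S$.

Thus $m(z,n)\to\mu$ on $S_0$ for almost every $z$. Since $\mu(B)=0$, the convergence holds on $S$ as well. By (i), the support of $\mu$ contains an unstable arc. Under the conjugacy of Theorem \ref{conj} this arc corresponds to an unstable arc of $f_0$, and the union of the iterates of such an arc is dense. So $\mu$ has full support.
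\end{proof}

\end{document}
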